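# A pressure-robust and divergence–free CutFEM discretization for the Stokes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an unfitted Scott–Vogelius method for the Stokes problem on a bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$, with velocities of any degree $k\ge d$. The discrete velocity is divergence–free on the whole computational domain, and it does not change when a gradient is added to the force. To achieve this, the pressure in Nitsche's boundary term is recovered from the momentum equation by local Poincaré integrals, up to one constant per boundary patch. We prove optimal order error estimates for the velocity in $H^1$ and $L^2$, with no dependence on the pressure, and for the pressure in $L^2$, with no post-processing. A variant of the method accepts forces in $H^{-1}$ and has the optimal energy rate for every velocity in $H^{1+s}$, $0\le s\le k$. We also show that a symmetric method with the usual load cannot, in general, be both pressure-robust and of order higher than $1/2$.

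**Mathematics Subject Classification.** 65N30, 65N12, 76D07.

**Keywords.** CutFEM, Stokes, divergence–free, pressure robustness.

## 1. Introduction

On a fitted mesh, a conforming divergence–free Stokes element conserves mass pointwise. It is also *pressure-robust*: adding a gradient to the force changes the discrete pressure but not the discrete velocity [15]. On an unfitted mesh the first property no longer implies the second. The boundary condition is imposed weakly, so a solenoidal test function has a nonzero normal trace and is not orthogonal to gradients.

Liu, Neilan and Olshanskii [19] analyzed a CutFEM based on the Scott–Vogelius pair of degree $k\ge d$, for smooth contractible domains. Their velocity is divergence–free outside an $O(h)$ strip along the boundary. With grad-div parameter $\gamma$ and Nitsche parameter $\eta$, their main theorem bounds its energy error by a multiple of

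$$
\begin{aligned}
&h^k\|u\|_{H^{k+1}}+(1+\gamma^{1/2}+\eta^{1/2})h^{k+1/2}\|u\|_{H^{k+2}}\\
&\qquad+\big(\eta^{-1/2}+(1+\gamma)^{-1/2}\big)h^{k+1/2}\|p\|_{H^{k+1}}+(1+\gamma)^{-1/2}h^k\|p\|_{H^k}.
\end{aligned}\tag{1.1}
$$

Later work restored mass conservation in the strip. Burman, Hansbo and Larson [4] did so for a low order element, using a separate multiplier for the boundary pressure. Frachon, Nilsson and Zahedi [9] studied $H(\mathrm{div})$-conforming methods numerically and observed that weak boundary conditions can destroy pressure robustness. The closest result is due to Neilan, Olshanskii and von Wahl [21], who analyzed an isoparametric unfitted Scott–Vogelius method in two dimensions. Its velocity is divergence–free and converges with optimal order. The loss of pressure robustness is reduced but not removed, and the $L^2$ estimate for the post-processed pressure is half an order short of optimal. Pressure-robust unfitted estimates are known for the Darcy problem with pressure boundary conditions [1] and for an immersed Crouzeix–Raviart method for Stokes interface problems [14]. We know of none for the Stokes problem with a no-slip condition on an unfitted boundary.

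Here we give a method that is exactly divergence–free and exactly pressure-robust. On any bounded Lipschitz domain, for all $d\ge2$ and $k\ge d$, it satisfies

$$
\|\nabla(u-u_h)\|_{L^2(\Omega)}\le Ch^k\|u\|_{H^{k+1}(\Omega)},\qquad
\|p-p_h\|_{L^2(\Omega)}\le Ch^k\big(\|u\|_{H^{k+1}(\Omega)}+\|p\|_{H^k(\Omega)}\big).\tag{1.2}
$$

Thus only the first term of (1.1) remains in the velocity error. If the Stokes problem is $H^2$-regular, then also $\|u-u_h\|_{L^2(\Omega)}\le Ch^{k+1}\|u\|_{H^{k+1}(\Omega)}$. The system matrix is sparse and symmetric, and no penalty parameter grows as $h\to0$.

The idea is to avoid approximating the boundary pressure in a finite element space. Since $\nabla p=f+\Delta u$, the pressure on a boundary patch equals a constant plus an integral of $f+\Delta u$ along short segments. The integral of $f$ goes into the load, the integral of $\Delta u$ goes into the bilinear form, and the constant becomes a multiplier.

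Several ingredients are borrowed:

- Modifying the load to gain pressure robustness is Linke's idea [17]. See [16, 18] for rough data on fitted meshes.
- The separate boundary multiplier comes from [4], the ghost penalty from [3], its divergence-preserving form from [8], and element aggregation from [2].
- Integrals along segments are used in [5] to transfer Dirichlet data. The Poincaré operators we use are those of [6].
- Our treatment of rough solutions is in the spirit of [11].

We assume quasi-uniform meshes and exact integration. The isoparametric geometry of [21] is not analyzed here, and we report no computations.

Section 2 defines the method and proves its two structural properties. Sections 3 and 4 treat stability and convergence. Section 5 extends the results to Powell–Sabin splits and to forces in $H^{-1}$. Section 6 shows that the load has to be modified.

## 2. Preliminaries and Finite Element Method

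Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain with boundary $\Gamma$ and outward normal $n$. We seek $u\in H^1_0(\Omega)^d$ and $p\in L^2_0(\Omega)$ with

$$
-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\qquad\text{in }\Omega.\tag{2.1}
$$

Until Section 5.2 we assume $f\in L^2(\Omega)^d$. We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product and $\|\cdot\|_D$ for the $L^2(D)$ norm. The Helmholtz projection $\mathbb Pf$ is the component of $f$ orthogonal to $\nabla H^1(\Omega)$.

There are $L,r_0>0$ with the following property. For $x\in\Gamma$ and $r\le r_0$, in suitable coordinates centered at $x$, the cylinder $\{|y'|<r,\ |y_d|<(3L+2)r\}$ meets $\Omega$ in

$$
D(x,r)=\{y:\ |y'|<r,\ \zeta(y')<y_d<(3L+2)r\},
$$

where $\zeta$ is $L$-Lipschitz. This patch contains $\Omega\cap B(x,r)$. Let $B^*(x,r)$ be the ball of radius $r$ centered at $(0,(3L+1)r)$. For $y\in B^*(x,r)$ and $z\in\overline{D(x,r)}$ we have $y_d-\zeta(z')>L|y'-z'|$, so the segment $(z,y]$ lies in $D(x,r)$.

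On $D=D(x,r)$, integration along vertical lines gives, for $v\in H^1(D)$,

$$
r^{-1}\|v\|_D\lesssim\|\nabla v\|_D+r^{-1/2}\|v\|_{\Gamma\cap\partial D},\qquad
r^{-1/2}\|v\|_{\Gamma\cap\partial D}\lesssim\|\nabla v\|_D+r^{-1}\|v\|_D.\tag{2.2}
$$

Since $D$ is star-shaped with respect to $B^*(x,r)$, Bogovskii's theorem [10, Section III.3] gives

$$
\forall q\in L^2_0(D)\quad\exists z\in H^1_0(D)^d:\qquad \operatorname{div}z=q,\quad\|\nabla z\|_D\lesssim\|q\|_D.\tag{2.3}
$$

The constants in (2.2) and (2.3) depend only on $d$ and $L$. Property (2.3) also holds for $D=\Omega$.

Let $\mathcal T_h$ be a shape-regular, quasi-uniform mesh of open simplices on an open polytope $S\supset\overline\Omega$, with maximal diameter $h$. Set

$$
\begin{aligned}
\mathcal T_h^e&=\{T\in\mathcal T_h:\ \overline T\cap\overline\Omega\ne\emptyset\},\\
\mathcal T_h^i&=\{T\in\mathcal T_h:\ \operatorname{dist}(x,\Gamma)>h\text{ for some }x\in T\cap\Omega\},\qquad
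\mathcal T_h^\Gamma=\mathcal T_h^e\setminus\mathcal T_h^i .
\end{aligned}
$$

Let $\Omega_h^e$ be the interior of $\bigcup_{T\in\mathcal T_h^e}\overline T$. Then $\overline\Omega\subset\Omega_h^e$, and $\overline T\subset\Omega$ for $T\in\mathcal T_h^i$. A *chain* is a sequence of elements in which consecutive members share a face.

We cover $\mathcal T_h^\Gamma$ by disjoint *aggregates* $\mathcal A_1,\dots,\mathcal A_N\subset\mathcal T_h^e$, and let $\omega_j$ be the interior of $\bigcup_{T\in\mathcal A_j}\overline T$. For a fixed number $m$ we require:

- **(A1)** $\mathcal A_j$ has at most $m$ elements, and any two are joined by a chain in $\mathcal A_j$.
- **(A2)** $\mathcal A_j$ contains a *root* $T_j\in\mathcal T_h^i$, and an element with a face on $\partial\Omega_h^e$.
- **(A3)** There is a ball $B_j\subset\Omega$ of radius at least $h/m$, with $\operatorname{diam}(B_j\cup\omega_j)\le mh$, such that $(x,y]\subset\Omega$ for all $x\in\Gamma\cap\overline\omega_j$ and $y\in B_j$.

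**Lemma 2.1.** *For all sufficiently small $h$ such aggregates exist, with $m$ depending only on $d$, $L$ and the mesh regularity.*

The construction is given in the appendix. Throughout, $h\le h_0$ with $h_0$ small enough. The notation $a\lesssim b$ hides a constant that is independent of $h$, of the data, and of the position of $\Gamma$ in the mesh.

Fix a measurable partition $\Gamma=\bigcup_j\Gamma_j$ with $\Gamma_j\subset\overline\omega_j$. Write

$$
\Phi_j(v)=\int_{\Gamma_j}v\cdot n,\qquad \bar\varphi_j=\frac1{|B_j|}\int_{B_j}\varphi,\qquad \bar\varphi=(\bar\varphi_j)_j\in\mathbb R^N .
$$

Let $\mathcal T_h^{ct,e}$ be the barycentric (Clough–Tocher/Alfeld) refinement of $\mathcal T_h^e$. For $k\ge d$ define

$$
V_h=\big[\mathcal P_k(\mathcal T_h^{ct,e})\cap H^1(\Omega_h^e)\big]^d,\qquad Q_h=\mathcal P_{k-1}(\mathcal T_h^{ct,e}),\qquad \mathring Q_h=\Big\{q\in Q_h:\int_\Omega q=0\Big\}.
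$$

Note that $\operatorname{div}V_h\subset Q_h$. Fix a simplex $K_j\subset T_j$ of the refinement. For $v\in V_h$ and $q\in Q_h$, let $v_j$ and $q_j$ be the polynomials that agree with $v$ and $q$ on $K_j$.

### 2.1. Finite element method

Let $\mathcal F_j$ be the set of faces of $\mathcal T_h^{ct,e}$ interior to $\omega_j$. The ghost penalties are $g_h=\sum_jg_j$ and $J_h=\sum_jJ_j$, where

$$
g_j(v,w)=\sum_{F\in\mathcal F_j}\sum_{\ell=1}^kh^{2\ell-1}\int_F[\partial_n^\ell v]\cdot[\partial_n^\ell w],\qquad
J_j(q,r)=\sum_{F\in\mathcal F_j}\sum_{\ell=0}^{k-1}h^{2\ell+1}\int_F[\partial_n^\ell q][\partial_n^\ell r].
$$

Taylor expansion across each face, as in [20, Lemma 5.1], and inverse estimates give

$$
\|\nabla(v-v_j)\|_{\omega_j}^2\lesssim g_j(v,v)\lesssim\|\nabla v\|_{\omega_j}^2,\qquad
\|q-q_j\|_{\omega_j}^2\lesssim J_j(q,q)\lesssim\|q\|_{\omega_j}^2.\tag{2.4}
$$

The $L^2$ norms of a polynomial on $K_j$ and on $\omega_j$ are equivalent. Hence

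$$
\|\nabla v\|_{\omega_j}^2\lesssim\|\nabla v\|_{K_j}^2+g_j(v,v),\qquad \|q\|_{\omega_j}^2\lesssim\|q\|_{K_j}^2+J_j(q,q).\tag{2.5}
$$

In particular, $(q,r)_h:=(q,r)+J_h(q,r)$ is an inner product on $Q_h$ whose norm is equivalent to $\|\cdot\|_{\Omega_h^e}$.

For a vector field $g$ and $x\in\Gamma_j$, define the Poincaré integral

$$
P_jg(x)=\frac1{|B_j|}\int_{B_j}\int_0^1g\big(x+t(y-x)\big)\cdot(x-y)\,dt\,dy.\tag{2.6}
$$

Let $U_j\subset\Omega$ be the union of the segments $(x,y]$ with $x\in\Gamma_j$ and $y\in B_j$.

**Lemma 2.2.** *There holds $\|P_jg\|_{\Gamma_j}\lesssim h^{1/2}\|g\|_{U_j}$. If $D$ is a Lipschitz domain with $U_j\subset D\subset\Omega$ and $\varphi\in H^1(D)$, then $P_j\nabla\varphi=\varphi-\bar\varphi_j$ on $\Gamma_j$.*

*Proof.* Substitute $z=x+t(y-x)$. Then $dy=t^{-d}dz$ and $t\ge|x-z|/(mh)$, so

$$
|P_jg(x)|\lesssim\int_{U_j}\frac{|g(z)|}{|x-z|^{d-1}}\,dz .
$$

By the Cauchy–Schwarz inequality and $\int_{U_j}|x-z|^{1/2-d}dz\lesssim h^{1/2}$,

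$$
|P_jg(x)|^2\lesssim h^{1/2}\int_{U_j}|g(z)|^2|x-z|^{3/2-d}\,dz .
$$

Since $|\Gamma\cap B(z,r)|\lesssim r^{d-1}$, the integral of $|x-z|^{3/2-d}$ over $x\in\Gamma_j$ is $\lesssim h^{1/2}$. This proves the bound. For smooth $\varphi$ the inner integral in (2.6) equals $\varphi(x)-\varphi(y)$. The general case follows by density. ∎

The discrete traction of $v\in V_h$ is

$$
t_h(v)=\partial_nv-P_j(\Delta v_j)\,n\qquad\text{on }\Gamma_j.\tag{2.7}
$$

Where $\Gamma_j$ runs along a mesh face, $\partial_nv$ is taken from a fixed adjacent simplex in $\omega_j$. With a Nitsche parameter $\eta>0$ and $\mu\in\mathbb R^N$, set

$$
\begin{aligned}
a_h(w,v)&=(\nabla w,\nabla v)-\int_\Gamma\big(t_h(w)\cdot v+t_h(v)\cdot w\big)+\frac\eta h\int_\Gamma w\cdot v+g_h(w,v),\\
b_h(q,\mu;v)&=-(q,\operatorname{div}v)_h+\sum_j\mu_j\Phi_j(v),\\
\mathcal L_h(f;v)&=(f,v)-\sum_j\int_{\Gamma_j}(P_jf)\,v\cdot n .
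\end{aligned}
$$

The method is to find $(u_h,p_h,\lambda_h)\in V_h\times\mathring Q_h\times\mathbb R^N$ such that

$$
\begin{aligned}
a_h(u_h,v)+b_h(p_h,\lambda_h;v)&=\mathcal L_h(f;v)&&\forall v\in V_h,\\
b_h(q,\mu;u_h)&=0&&\forall(q,\mu)\in\mathring Q_h\times\mathbb R^N.
\end{aligned}\tag{2.8}
$$

**Remark 2.3.** For a smooth solution, Lemma 2.2 gives $p=\bar p_j+P_j(f+\Delta u)$ on $\Gamma_j$. Inserting this into the boundary term $\int_\Gamma p\,v\cdot n$ leads to (2.8), where $\lambda_{h,j}$ approximates $\bar p_j$. The new term in $a_h$ involves only polynomials and couples unknowns within one aggregate.

### 2.2. Divergence–free property and pressure robustness

For $\varphi\in L^2_0(\Omega)$ define $\hat\varphi\in Q_h$ by

$$
(\hat\varphi,q)_h=(\varphi,q)\qquad\forall q\in Q_h.\tag{2.9}
$$

Taking $q=1$ shows that $\hat\varphi\in\mathring Q_h$. Since $\operatorname{div}V_h\subset Q_h$,

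$$
b_h(\hat\varphi,\bar\varphi;v)=-(\varphi,\operatorname{div}v)+\sum_j\bar\varphi_j\Phi_j(v)\qquad\forall v\in V_h.\tag{2.10}
$$

Let $Z_h=\{v\in V_h:\ \operatorname{div}v=0\text{ in }\Omega_h^e,\ \Phi_j(v)=0\ \forall j\}$.

**Lemma 2.4.** *The second equation of (2.8) holds if and only if $u_h\in Z_h$. If $(u_h,p_h,\lambda_h)$ solves (2.8) and $\varphi\in H^1(\Omega)\cap L^2_0(\Omega)$, then $(u_h,p_h+\hat\varphi,\lambda_h+\bar\varphi)$ solves (2.8) with force $f+\nabla\varphi$.*

*Proof.* By the divergence theorem, $b_h(q,\mu;\cdot)=0$ when $q=1$ and $\mu=(1,\dots,1)$. The second equation therefore extends to all $q\in Q_h$. The choices $(q,\mu)=(\operatorname{div}u_h,0)$ and $(0,\mu)$ give $u_h\in Z_h$. The converse is clear.

Integration by parts, Lemma 2.2 and (2.10) give

$$
\mathcal L_h(\nabla\varphi;v)=-(\varphi,\operatorname{div}v)+\int_\Gamma\varphi\,v\cdot n-\sum_j\int_{\Gamma_j}(\varphi-\bar\varphi_j)\,v\cdot n=b_h(\hat\varphi,\bar\varphi;v).\qquad∎
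$$

## 3. Stability

For $y\in H^1(\Omega)^d$ and $v\in V_h$ we use the norms

$$
\|y\|_*^2=\|\nabla y\|_\Omega^2+h^{-1}\|y\|_\Gamma^2,\qquad\|v\|_h^2=\|v\|_*^2+g_h(v,v).
$$

By (2.2), (2.4) and (2.5),

$$
\|\nabla v\|_{\Omega_h^e}\lesssim\|v\|_h\lesssim\|\nabla v\|_{\Omega_h^e}+h^{-1}\|v\|_{\Omega_h^e},\qquad h^{-d/2}|\Phi(v)|\lesssim h^{-1/2}\|v\|_\Gamma,\tag{3.1}
$$

where $|\Phi(v)|$ is the Euclidean norm of $(\Phi_j(v))_j$. We begin with one fact about the spaces and one about the mesh.

**Lemma 3.1.** *(a) For each face $F$ of $\mathcal T_h^e$, with unit normal $n_F$, there is $\beta_F\in V_h$ that vanishes on all elements not having $F$ as a face. On an element $T$ with face $F$ it satisfies $\operatorname{div}\beta_F=\pm1/|T|$, with the plus sign when $n_F$ points out of $T$. Moreover $\|\nabla\beta_F\|_{\Omega_h^e}+h^{-1}\|\beta_F\|_{\Omega_h^e}\lesssim h^{-d/2}$.*

*(b) For $q\in Q_h$ there is $v\in V_h$ such that $q-\operatorname{div}v$ is constant on each $T\in\mathcal T_h^e$ and $\|\nabla v\|_{\Omega_h^e}+h^{-1}\|v\|_{\Omega_h^e}\lesssim\|q\|_{\Omega_h^e}$.*

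*Proof.* We use [13, Theorem 3.1]. On the barycentric split of a simplex $T$, every piecewise polynomial $q$ of degree $k-1$ with zero mean is the divergence of a continuous piecewise polynomial field $v$ of degree $k$ with $v|_{\partial T}=0$ and $\|\nabla v\|_T\lesssim\|q\|_T$. This gives (b).

For (a), multiply $n_F$ by the face bubble of degree $d\le k$, normalized to have integral one on $F$. Then use the same theorem to make the divergence constant on each adjacent element. ∎

**Lemma 3.2.** *Two elements of $\mathcal T_h^i$ at distance $O(h)$ are joined by a chain in $\mathcal T_h^i$ of bounded length.*

*Proof.* Choose points $x,x'$ in the two elements at distance greater than $h$ from $\Gamma$, and let $|x-x'|\le C_1h$. If $\operatorname{dist}(x,\Gamma)>(C_1+1)h$, join them by a segment.

Otherwise both lie in a patch $D(z,Ch)$. In its coordinates, moving in the direction $e_d$ does not decrease the distance to $\Gamma$. Move both points by $(1+L)(C_1+2)h\,e_d$ and join the images by a segment.

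In either case the path has length $O(h)$ and stays at distance greater than $h$ from $\Gamma$. After a small perturbation it avoids all faces of dimension $d-2$. The elements it crosses form the chain. ∎

The next theorem shows that the divergence and the patch fluxes can be prescribed together. Step 3 of its proof is a Lipschitz counterpart of the interior inf-sup conditions in [12, 19].

**Theorem 3.3.** *Let $q\in Q_h$ and $c\in\mathbb R^N$ satisfy $\int_\Omega q=\sum_jc_j$. Then there is $v\in V_h$ with*

$$
\operatorname{div}v=q\ \text{ in }\Omega_h^e,\qquad\Phi_j(v)=c_j\ \ \forall j,\qquad\|v\|_h\lesssim\|q\|_{\Omega_h^e}+h^{-d/2}|c|.\tag{3.2}
$$

*Proof.* For any $w\in V_h$, the data $(q-\operatorname{div}w,\ c-\Phi(w))$ again satisfy the compatibility condition. We simplify the data twice and then solve.

1. Subtract the field of Lemma 3.1(b). By (3.1) this increases the right-hand side of (3.2) by at most a constant factor. We may thus assume that $q$ is constant on each $T\in\mathcal T_h^e$.

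2. Let $T\in\mathcal A_j$. By (A1) and (A2), a chain in $\mathcal A_j$ leads from $T$ to a face on $\partial\Omega_h^e$. Add the functions $\pm\beta_F$ along the chain, including that last face. The sum $\beta_T$ has divergence $\mathbf 1_T/|T|$ and vanishes on all elements outside $\mathcal A_j$. Put
$$
c_j'=c_j-\int_{\omega_j\cap\Omega}q,\qquad w^{(j)}=c_j'\,\beta_{T_j}+\sum_{T\in\mathcal A_j}\Big(\int_Tq\Big)\beta_T .
$$
By continuity $w^{(j)}$ vanishes on $\Gamma_i$ for $i\ne j$. Since $T_j\subset\Omega$, we get $\Phi_j(w^{(j)})=\int_\Omega\operatorname{div}w^{(j)}=c_j$. By (3.1), $\sum_jw^{(j)}$ obeys the bound in (3.2). After subtracting it we may assume that $c=0$, that $q$ vanishes on $\mathcal T_h^\Gamma$, and that $\int_\Omega q=0$.

3. Take $z\in H^1_0(\Omega)^d$ from (2.3) and extend it by zero. Let $z_h$ be continuous and piecewise linear on $\mathcal T_h^e$. At vertices of $\mathcal T_h^\Gamma$ its value is zero, and at every other vertex it is the mean of $z$ over an adjacent element. The usual quasi-interpolation estimates and the first inequality in (2.2) show that $y=z-z_h$ satisfies
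$$
\|\nabla y\|_{\Omega_h^e}+h^{-1}\|y\|_{\Omega_h^e}\lesssim\|q\|_\Omega .
$$
Hence the fluxes $\alpha_F=\int_Fy\cdot n_F$ satisfy $h^{-d}\sum_F\alpha_F^2\lesssim\|q\|_\Omega^2$. Note that $y=0$ on $\partial\Omega_h^e$ and that $\operatorname{div}y=0$ on $\mathcal T_h^\Gamma$.

   Let $T^*=T$ for $T\in\mathcal T_h^i$, and let $T^*$ be the root of the aggregate of $T$ for $T\in\mathcal T_h^\Gamma$. Let $F$ be shared by $T$ and $T'$, with $n_F$ pointing out of $T$. Summing $\pm\beta$ along a chain from Lemma 3.2 gives $w_F\in V_h$, supported in $\mathcal T_h^i$, with
$$
\operatorname{div}w_F=\mathbf 1_{T^*}/|T^*|-\mathbf 1_{T'^*}/|T'^*|.
$$
Set $v=z_h+\sum_F\alpha_Fw_F$. This field vanishes on $\mathcal T_h^\Gamma$, hence on $\Gamma$. For $T\in\mathcal T_h^i$,
$$
\int_T\operatorname{div}v=\int_T\operatorname{div}z_h+\sum_{T':\,T'^*=T}\int_{T'}\operatorname{div}y=\int_T\operatorname{div}(z_h+y)=\int_Tq .
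$$
Both $\operatorname{div}v$ and $q$ are piecewise constant, so they agree. The supports of the $w_F$ have bounded overlap, and $\|\nabla w_F\|_\Omega\lesssim h^{-d/2}$. Therefore $\|v\|_h\lesssim\|\nabla v\|_\Omega\lesssim\|q\|_\Omega$. ∎

**Corollary 3.4.** *For all $(q,\mu)\in\mathring Q_h\times\mathbb R^N$,*

$$
\|q\|_{\Omega_h^e}+h^{d/2}|\mu|\lesssim\sup_{v\in V_h\setminus\{0\}}\frac{b_h(q,\mu;v)}{\|v\|_h}.\tag{3.3}
$$

*Proof.* Let $c=h^d\mu$ and $\kappa=|\Omega|^{-1}\sum_jc_j$. Since $N\lesssim h^{-d}$, we have $|\kappa|\lesssim h^{d/2}|\mu|$. Apply Theorem 3.3 to $\kappa-q$ and $c$. As $(q,\kappa)_h=0$, the resulting field satisfies $b_h(q,\mu;v)=(q,q)_h+h^d|\mu|^2$ and $\|v\|_h\lesssim\|q\|_{\Omega_h^e}+h^{d/2}|\mu|$. ∎

### 3.1. A priori estimates

**Lemma 3.5.** *For $v\in V_h$,*

$$
h^{1/2}\|t_h(v)\|_{\Gamma_j}\lesssim\|\nabla v\|_{\omega_j}.\tag{3.4}
$$

*The form $a_h$ is bounded in $\|\cdot\|_h$. There is $\eta_0$, independent of $h$ and of the cuts, such that $a_h(v,v)\ge\frac12\|v\|_h^2$ for $\eta\ge\eta_0$.*

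*Proof.* The bound for $\partial_nv$ follows from $|\Gamma_j|\lesssim h^{d-1}$ and an inverse estimate. By Lemma 2.2 and polynomial scaling,

$$
h^{1/2}\|P_j\Delta v_j\|_{\Gamma_j}\lesssim h\|\Delta v_j\|_{U_j}\lesssim\|\nabla v\|_{K_j}.
$$

This proves (3.4). With (2.5) we obtain $h\|t_h(v)\|_\Gamma^2\lesssim\|\nabla v\|_\Omega^2+g_h(v,v)$. The other claims follow from the Cauchy–Schwarz and Young inequalities. ∎

From now on $\eta\ge\eta_0$ is fixed.

**Theorem 3.6.** *Problem (2.8) has a unique solution, and*

$$
\|u_h\|_h\lesssim\|\mathbb Pf\|_\Omega,\qquad\|p_h\|_{\Omega_h^e}+h^{d/2}|\lambda_h|\lesssim\|f\|_\Omega.
$$

*Proof.* Lemma 2.2 and the Friedrichs inequality give $|\mathcal L_h(f;v)|\lesssim\|f\|_\Omega\|v\|_h$. By Lemma 3.5 and Corollary 3.4, Brezzi's theorem yields a unique solution bounded by $\|f\|_\Omega$. By Lemma 2.4, the forces $f$ and $\mathbb Pf$ give the same $u_h$. ∎

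## 4. Convergence Analysis

We measure the velocity error by

$$
\|u-v\|_h^2:=\|\nabla(u-v)\|_\Omega^2+h^{-1}\|v\|_\Gamma^2+g_h(v,v),\qquad v\in V_h.
$$

Pick $x_j\in\Gamma\cap\overline\omega_j$ and set $D_j=D(x_j,(2m+2)h)$. Write $i\sim j$ if $\operatorname{dist}(\omega_i,\omega_j)\le h$. For $i\sim j$ the patch $D_j$ contains $T_i$, $B_i$ and $U_i$. The patches have bounded overlap. Define

$$
\Theta_h(u,f)^2=\sum_j\ \inf_{w\in\mathcal P_k^d,\ \pi\in H^1(D_j)}\Big(\|\nabla(u-w)\|_{D_j}^2+h^2\|f+\Delta w-\nabla\pi\|_{D_j}^2\Big).\tag{4.1}
$$

This quantity involves only an $O(h)$ strip along $\Gamma$. It does not change when a gradient is added to $f$.

For $v\in V_h$ and $y\in H^1(\Omega)^d$, the consistency error is

$$
R(v;y)=\mathcal L_h(f;y)-(\nabla u,\nabla y)+(p,\operatorname{div}y)+\int_\Gamma t_h(v)\cdot y-\sum_j\bar p_j\Phi_j(y).\tag{4.2}
$$

It vanishes for $y\in H^1_0(\Omega)^d$. The next lemma is the key step. It uses no regularity of $(u,p)$ beyond $H^1\times L^2$.

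**Lemma 4.1.** *There holds $|R(v;y)|\lesssim\big(\|u-v\|_h+\Theta_h(u,f)\big)\|y\|_*$.*

*Proof.* For each $j$ choose $w_j\in\mathcal P_k^d$ and $\pi_j\in H^1(D_j)$. Adjust $\pi_j$ by a constant so that $p-\pi_j\in L^2_0(D_j)$. Put

$$
r_j=f+\Delta w_j-\nabla\pi_j,\qquad\theta_j=\|\nabla(u-w_j)\|_{D_j}+h\|r_j\|_{D_j}.
$$

1. In $D_j$ we have $\nabla(p-\pi_j)=r_j+\Delta(u-w_j)$. Testing with the field from (2.3) gives $\|p-\pi_j\|_{D_j}\lesssim\theta_j$.

2. Let $\psi_j=(1-\operatorname{dist}(\cdot,\omega_j)/h)_+$ and $\phi_j=\psi_j/\max(1,\sum_i\psi_i)$. Then $\sum_j\phi_j=1$ on $\Gamma$, $|\nabla\phi_j|\lesssim h^{-1}$, and $\phi_j$ vanishes near $\partial D_j\cap\Omega$. The functional
$$
\Lambda(y)=(f,y)-(\nabla u,\nabla y)+(p,\operatorname{div}y)
$$
vanishes on $H^1_0(\Omega)^d$, so $\Lambda(y)=\sum_j\Lambda(\phi_jy)$. Green's formula for $(w_j,\pi_j)$ on $D_j$ gives
$$
\Lambda(\phi_jy)=I_j-\int_\Gamma\phi_j(\partial_nw_j-\pi_jn)\cdot y,
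$$
where
$$
I_j=(r_j,\phi_jy)-\big(\nabla(u-w_j),\nabla(\phi_jy)\big)+\big(p-\pi_j,\operatorname{div}(\phi_jy)\big).
$$
By step 1 and (2.2), $|I_j|\lesssim\theta_j\big(\|\nabla y\|_{D_j}+h^{-1/2}\|y\|_{\Gamma\cap\partial D_j}\big)$.

3. Inserting this into (4.2), we find
$$
R(v;y)=\sum_jI_j+\sum_j\sum_{i\sim j}\int_{\Gamma_i}\phi_j\,X_{ij}\cdot y,\qquad X_{ij}=t_h(v)-\partial_nw_j+(\pi_j-P_if-\bar p_i)\,n .
$$
Now $f=r_j-\Delta w_j+\nabla\pi_j$ in $D_j$. By Lemma 2.2 the trace of $\pi_j$ cancels, and
$$
X_{ij}=t_h(v-w_j)-(P_ir_j)\,n+\Big(\frac1{|B_i|}\int_{B_i}(\pi_j-p)\Big)n .
$$
From (3.4), Lemma 2.2, step 1 and (2.5) we get
$$
h^{1/2}\|X_{ij}\|_{\Gamma_i}\lesssim\|\nabla(v-w_j)\|_{\omega_i}+\theta_j\lesssim\|\nabla(u-v)\|_{T_i}+g_i(v,v)^{1/2}+\theta_j .
$$

Sum these bounds using the Cauchy–Schwarz inequality and bounded overlap. Then take the infimum over all $w_j$ and $\pi_j$. ∎

**Lemma 4.2.** *There holds $\inf_{w\in Z_h}\|u-w\|_h\lesssim\inf_{v\in V_h}\|u-v\|_h$.*

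*Proof.* Let $v\in V_h$. By (2.4) and polynomial scaling,

$$
\|\operatorname{div}v\|_{\omega_j}\lesssim\|\operatorname{div}v_j\|_{\omega_j}+g_j(v,v)^{1/2}\lesssim\|\operatorname{div}(v-u)\|_{K_j}+g_j(v,v)^{1/2}.
$$

Elements outside the aggregates lie in $\Omega$. Together with (3.1) this gives

$$
\|\operatorname{div}v\|_{\Omega_h^e}+h^{-d/2}|\Phi(v)|\lesssim\|u-v\|_h.
$$

Theorem 3.3 provides $v'\in V_h$ with the same divergence and fluxes as $v$, and with $\|v'\|_h\lesssim\|u-v\|_h$. Take $w=v-v'$. ∎

No divergence–free extension of $u$ was needed, so the topology of $\Omega$ plays no role. We now set

$$
E_h(u,f)=\inf_{v\in V_h}\|u-v\|_h+\Theta_h(u,f),\qquad E_h'(p)=\inf_{q\in Q_h}\big(\|p-q\|_\Omega^2+J_h(q,q)\big)^{1/2}.
$$

**Lemma 4.3.** *For $0\le s\le k$ we have $E_h'(p)\lesssim h^s\|p\|_{H^s(\Omega)}$ and $\inf_{v\in V_h}\|u-v\|_h\lesssim h^s\|u\|_{H^{1+s}(\Omega)}$. Moreover,*

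$$
E_h(u,f)\lesssim
\begin{cases}
h^s\|u\|_{H^{1+s}(\Omega)},&1\le s\le k,\\
h^s\|u\|_{H^{1+s}(\Omega)}+h\|\mathbb Pf\|_\Omega,&0\le s<1.
\end{cases}
$$

*Proof.* Extend $u$ and $p$ to $\mathbb R^d$ by Stein's operator [23]. On each ball $B$ of radius comparable to $h$, the Bramble–Hilbert lemma [7] gives $w\in\mathcal P_k^d$ with

$$
\|\nabla(u-w)\|_B\lesssim h^s|u|_{H^{1+s}(B)}.\tag{4.3}
$$

If $s\ge1$, then $h\|\Delta(u-w)\|_B$ obeys the same bound. If $s<1$, then $w$ can be taken affine. The squares of these local seminorms can be summed over balls with bounded overlap.

Let $v$ be the Scott–Zhang interpolant [22] of $u$ of degree $k$ on $\mathcal T_h^e$. Its local error estimates and (2.2) bound $\|u-v\|_*$. For $B\supset\omega_j$, (2.4) gives

$$
g_j(v,v)=g_j(v-w,v-w)\lesssim\|\nabla(v-w)\|_{\omega_j}^2,
$$

which is controlled by (4.3) and the interpolation error. The bound for $E_h'(p)$ follows in the same way from the elementwise $L^2$ projection.

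It remains to bound $\Theta_h$. If $s\ge1$, then $\nabla p=f+\Delta u\in L^2(\Omega)^d$. Take $\pi=p$ in (4.1), so that $f+\Delta w-\nabla\pi=\Delta(w-u)$. If $s<1$, take $w$ affine and $\nabla\pi=f-\mathbb Pf$. ∎

For $\tau\in[0,1]$, we say that $\Omega$ is *$\tau$-regular* if the Stokes velocity $z$ for any force $g\in L^2(\Omega)^d$ satisfies $\|z\|_{H^{1+\tau}(\Omega)}\lesssim\|g\|_\Omega$. For example, $C^2$ domains are $1$-regular.

**Theorem 4.4.** *Let $\Omega$ be a bounded Lipschitz domain and $f\in L^2(\Omega)^d$. The velocity $u_h$ of (2.8) is divergence–free in $\Omega_h^e$ and depends on $f$ only through $\mathbb Pf$. It holds that*

$$
\|u-u_h\|_h\lesssim E_h(u,f),\tag{4.4}
$$

$$
\|p-p_h\|_\Omega\lesssim E_h(u,f)+E_h'(p).\tag{4.5}
$$

*If $\Omega$ is $\tau$-regular, then*

$$
\|u-u_h\|_\Omega\lesssim h^\tau E_h(u,f).\tag{4.6}
$$

*In particular, if $u\in H^{1+s}(\Omega)^d$ and $1\le s\le k$, then*

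$$
\|u-u_h\|_h+h^{-\tau}\|u-u_h\|_\Omega\lesssim h^s\|u\|_{H^{1+s}(\Omega)},
$$

*and (1.2) holds.*

*Proof.* The first assertion follows from Lemma 2.4. For $w,v\in V_h$, combining (4.2), (2.10) and the definition of $a_h$ gives

$$
\begin{aligned}
&\mathcal L_h(f;v)-a_h(w,v)-b_h(\hat p,\bar p;v)\\
&\qquad=R(w;v)+(\nabla(u-w),\nabla v)+\int_\Gamma t_h(v)\cdot w-\frac\eta h\int_\Gamma w\cdot v-g_h(w,v).
\end{aligned}\tag{4.7}
$$

By Lemma 4.1, (3.4) and (3.1), the right-hand side is $\lesssim(\|u-w\|_h+\Theta_h(u,f))\|v\|_h$.

*Energy error.* Take $w\in Z_h$ and $v=u_h-w\in Z_h$. The left-hand side of (4.7) is then $a_h(v,v)\ge\frac12\|v\|_h^2$. The triangle inequality and Lemma 4.2 give (4.4).

*Pressure error.* For $w=u_h$ the left-hand side of (4.7) is $b_h(p_h-\hat p,\lambda_h-\bar p;v)$. Hence (3.3) and (4.4) give $\|p_h-\hat p\|_{\Omega_h^e}\lesssim E_h(u,f)$. By (2.9), $\hat p$ attains the infimum in $E_h'(p)$. This proves (4.5).

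*$L^2$ error.* Let $e=u-u_h$. Let $z$ and $z_h\in Z_h$ be the exact and discrete velocities for the force $e$, and let $R'$ be the functional (4.2) for that problem. By (4.4) and Lemma 4.3,

$$
\|z-z_h\|_h+\Theta_h(z,e)\lesssim h^\tau\|e\|_\Omega .
$$

We have $\operatorname{div}e=0$, $\Phi_j(e)=0$, and $e=-u_h$ on $\Gamma$. So the definition of $R'(z_h;e)$ reads

$$
\|e\|_\Omega^2-\sum_j\int_{\Gamma_j}(P_je)\,e\cdot n=(\nabla z,\nabla e)+\int_\Gamma t_h(z_h)\cdot u_h+R'(z_h;e).
$$

For $w=u_h$ and $v=z_h$ the left-hand side of (4.7) is zero. Subtract that identity and use $R(u_h;z)=0$:

$$
\begin{aligned}
\|e\|_\Omega^2={}&\sum_j\int_{\Gamma_j}(P_je)\,e\cdot n+(\nabla(z-z_h),\nabla e)+R'(z_h;e)+R(u_h;z-z_h)\\
&+\frac\eta h\int_\Gamma u_h\cdot z_h+g_h(u_h,z_h).
\end{aligned}
$$

By Lemma 2.2 the first term is $\lesssim h\|e\|_\Omega\|e\|_*$. By Lemma 4.1 and (4.4), each of the others is $\lesssim h^\tau\|e\|_\Omega E_h(u,f)$. This proves (4.6). The rates follow from Lemma 4.3. ∎

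**Remark 4.5 (Approximate geometry).** The proof of (4.4) does not use $u|_\Gamma=0$. Suppose the method is run on a Lipschitz domain $\tilde\Omega\subset\Omega$, such as a polytope, whose boundary lies within $\delta$ of $\Gamma$. Assume that $L$, $r_0$ and the constant in (2.3) for $\tilde\Omega$ are uniform. The only new term in Lemma 4.3 is $h^{-1/2}\|u\|_{\partial\tilde\Omega}$, so

$$
\|\nabla(u-u_h)\|_{\tilde\Omega}\lesssim h^k\|u\|_{H^{k+1}(\Omega)}+\delta h^{-1/2}\|\nabla u\|_{L^\infty(\Omega)}.
$$

This bound is still free of the pressure.

## 5. Extensions to Powell–Sabin Splits and Rough Data

### 5.1. Powell–Sabin splits

Let $d=2$ and $k=1$. Replace the barycentric refinement by the Powell–Sabin refinement of [19, Section 5]. Let $V_h$ consist of the continuous piecewise linear fields. Let $Q_h$ consist of the piecewise constants whose jumps at each interior edge split point agree from the two sides. Then $\operatorname{div}V_h\subset Q_h$. Since $\Delta v_j=0$, the form $a_h$ is the usual Nitsche form.

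**Theorem 5.1.** *For this pair, Theorems 3.6 and 4.4 hold with $k=1$.*

*Proof.* The proofs above use only the following facts: the refinement is shape-regular, $\operatorname{div}V_h\subset Q_h$, the spaces contain the standard spaces of degrees $k$ and $k-1$ on $\mathcal T_h^e$, and Lemma 3.1 holds. Only the last needs checking.

By [19, Section 5.2], a field in $V_h$ is uniquely determined by four sets of values:

- its values at the vertices of $\mathcal T_h^e$;
- its fluxes through the edges of $\mathcal T_h^e$;
- the jumps of its divergence at the edge split points;
- the moments of its divergence on each $T$ against zero-mean piecewise constants on the three-triangle incenter split.

The last two sets determine the divergence on $T$ up to a constant. For Lemma 3.1(a), prescribe flux one on $F$ and set all other values to zero. For (b), prescribe the jumps and moments of $q$ and set the rest to zero. The bounds follow by scaling. ∎

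### 5.2. Forces in $H^{-1}$

For $s<1$ our estimate still contains $h\|\mathbb Pf\|_\Omega$. We remove this term by a local regularization of $f$ that maps gradients to gradients.

Let $\chi_a(x)=\chi(x/h-a)$, $a\in\mathbb Z^d$, be a smooth nonnegative partition of unity with $\operatorname{supp}\chi_a\subset B(ha,\sqrt d\,h)$. Keep the indices whose support meets $\Omega$. There are two cases.

- If this ball lies in $\Omega$, call it $G_a$ and set $\vartheta_a=\chi_a/\int\chi_a$.
- Otherwise the ball contains some $x\in\Gamma$. Set $G_a=D(x,2\sqrt d\,h)$, and let $\vartheta_a$ be a translate of $\chi_a/\int\chi_a$ supported in $B^*(x,2\sqrt d\,h)$.

Define $\mathsf P_a$ on $G_a$ by (2.6), with the average over $B_j$ replaced by integration against $\vartheta_a$. This is the regularized Poincaré operator of [6], which is adjoint to Bogovskii's operator up to sign. It maps $\mathcal P_{k-2}^d$ into $\mathcal P_{k-1}$, and

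$$
\|\mathsf P_ag\|_{G_a}\lesssim\|g\|_{H^{-1}(G_a)},\qquad\mathsf P_a\nabla\varphi=\varphi-\int\vartheta_a\varphi\quad\text{for }\varphi\in L^2(G_a).
$$

Here the $H^{-1}$ norm is dual to $\|\nabla\cdot\|_{G_a}$, and the constant is uniform by scaling.

Let $\Pi_a$ be the projection onto $\mathcal P_{k-1}$, taken componentwise, defined by $\langle g-\Pi_ag,\vartheta_aq\rangle=0$ for all $q\in\mathcal P_{k-1}$. Scaling gives $\|\Pi_ag\|_{G_a}\lesssim h^{-1}\|g\|_{H^{-1}(G_a)}$. Set

$$
M_hg=\sum_a\Big(\nabla(\chi_a\Pi_a\mathsf P_ag)-(\mathsf P_ag)\nabla\chi_a+\chi_a\Pi_a(g-\nabla\mathsf P_ag)\Big)\in L^2(\Omega)^d .
$$

**Lemma 5.2.** *For $\varphi\in L^2(\Omega)$ we have $M_h\nabla\varphi=\nabla\sum_a\chi_a\Pi_a\varphi$. The operator $M_h$ reproduces $\mathcal P_{k-2}^d$. For $g\in H^{-1}(\Omega)^d$,*

$$
h\|M_hg\|_{D_j}\lesssim\sum_{G_a\cap D_j\ne\emptyset}\|g\|_{H^{-1}(G_a)},\qquad
\|g-M_hg\|_{H^{-1}(\Omega)}^2\lesssim\sum_a\inf_{q\in\mathcal P_{k-2}^d}\|g-q\|_{H^{-1}(G_a)}^2 .
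$$

*Proof.* The first identity follows from the formula for $\mathsf P_a\nabla\varphi$ and from $\sum_a\nabla\chi_a=0$. The first estimate follows from the bounds on $\mathsf P_a$ and $\Pi_a$. The product rule gives

$$
g-M_hg=\sum_a\Big(\nabla\big(\chi_a(I-\Pi_a)\mathsf P_ag\big)+\chi_a(I-\Pi_a)(g-\nabla\mathsf P_ag)\Big).
$$

Each summand vanishes for $g\in\mathcal P_{k-2}^d$. This proves reproduction, and it lets us replace $g$ by $g-q$ separately in each summand.

Test a summand with $y\in H^1_0(\Omega)^d$. Its first part is $\lesssim\|g-q\|_{H^{-1}(G_a)}\|\nabla y\|_{G_a}$. Its second part is $\lesssim\|g-q\|_{H^{-1}(G_a)}\|\nabla(\chi_ay)\|_{G_a}$.

If $G_a$ is a boundary patch, then $\|\nabla(\chi_ay)\|_{G_a}\lesssim\|\nabla y\|_{G_a}$ by (2.2). Otherwise $\chi_a$ is a multiple of $\vartheta_a$, so we may first subtract from $y$ its mean on $G_a$ and then use the Poincaré inequality. Summing over $a$ finishes the proof. ∎

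**Theorem 5.3.** *Let $f\in H^{-1}(\Omega)^d$, and let $(u_h,p_h,\lambda_h)$ solve (2.8) with $M_hf$ in place of $f$. Then $u_h$ is divergence–free, and it does not change when $\nabla\varphi$, $\varphi\in L^2(\Omega)$, is added to $f$. For all $0\le s\le k$,*

$$
\|u-u_h\|_h\lesssim h^s\|u\|_{H^{1+s}(\Omega)},\qquad\|p-p_h\|_\Omega\lesssim h^s\big(\|u\|_{H^{1+s}(\Omega)}+\|p\|_{H^s(\Omega)}\big).
$$

*Proof.* The structural claims follow from Lemmas 2.4 and 5.2. Put $\pi=\sum_a\chi_a\Pi_ap\in H^1(\Omega)$. Then $M_hf=-M_h\Delta u+\nabla\pi$ and $\|p-\pi\|_\Omega\lesssim h^s\|p\|_{H^s(\Omega)}$.

Let $(u^\sharp,p^\sharp)$ solve (2.1) with force $M_hf$. The pair $(u^\sharp-u,\,p^\sharp-\pi)$ solves the Stokes equations with force $(I-M_h)\Delta u$. Since $\|\Delta(u-w)\|_{H^{-1}(G_a)}\le\|\nabla(u-w)\|_{G_a}$, Lemma 5.2 and (4.3) give

$$
\|\nabla(u^\sharp-u)\|_\Omega+\|p^\sharp-\pi\|_{L^2(\Omega)/\mathbb R}\lesssim h^s\|u\|_{H^{1+s}(\Omega)}.
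$$

To bound $\Theta_h(u^\sharp,M_hf)$, use this $\pi$ in (4.1). Take $w$ from (4.3) on a ball containing $D_j$ and every $G_a$ that meets $D_j$. Then

$$
M_hf+\Delta w-\nabla\pi=M_h\Delta(w-u),
$$

and the first estimate of Lemma 5.2 applies. With Lemma 4.3 and the triangle inequality we obtain

$$
E_h(u^\sharp,M_hf)\lesssim h^s\|u\|_{H^{1+s}(\Omega)},\qquad E_h'(p^\sharp)\le E_h'(p)+\|p-p^\sharp\|_\Omega .
$$

Now apply Theorem 4.4 to $(u^\sharp,p^\sharp)$ and use the triangle inequality once more. ∎

## 6. Necessity of a Modified Load

A symmetric method with the load $(f,v)$ has a solution operator $S_h:f\mapsto u_h$ that is self-adjoint in $L^2(\Omega)^d$. This includes the method of [19], for all $\gamma$ and $\eta$. Such a method locks if it is pressure-robust.

**Proposition 6.1.** *Let $d=2$, and let $\mathcal T_h$ be the uniform type I triangulations of a square. Suppose that $\Gamma$ contains a real-analytic arc $\Sigma$ on which no nonzero polynomial vanishes identically. Let $S_h$ be self-adjoint, with values that are piecewise polynomial on the barycentric refinement, and let $S_h\nabla\varphi=0$ for all $\varphi\in C^\infty(\overline\Omega)$. If $u$ is $C^1$ up to $\Sigma$ and $\nabla u\not\equiv0$ on $\Sigma$, then there is $c>0$ such that, for small $h$,*

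$$
\Big(\sum_K\|\nabla(u-S_hf)\|_{K\cap\Omega}^2\Big)^{1/2}\ge c\,h^{1/2}.
$$

*Proof.* Let $u_h=S_hf$. Then $(u_h,\nabla\varphi)=(f,S_h\nabla\varphi)=0$. Take $\varphi$ supported in an open triangle $K$ of the refinement that meets $\Sigma$. We find $\operatorname{div}u_h=0$ in $K\cap\Omega$ and $u_h\cdot n=0$ on $\Sigma\cap K$. The polynomial stream function of $u_h|_K$ is thus constant on a subarc. By analyticity it is constant on $\Sigma$, and hence everywhere. So $u_h=0$ on $K$.

The mesh edges lie on finitely many families of parallel lines, each with spacing $\gtrsim h$. Choose a closed subarc that is transversal to all these families and near which $|\nabla u|$ is bounded below. For a small fixed $\varepsilon$, at least half of this subarc is farther than $\varepsilon h$ from all the lines. The inward normal segments of length $\varepsilon h$ from those points lie in triangles where $u_h=0$. They sweep an area $\gtrsim h$, which gives the bound. ∎

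In particular, the pressure terms cannot be deleted from (1.1) for the method of [19]. Otherwise that method would be pressure-robust and of order $k$, contradicting the proposition.

## Appendix A. Proof of Lemma 2.1

Put $t_0=3(1+L)h$. Choose a maximal family of points $z_j\in\Gamma$ with mutual distances at least $2(t_0+2h)$.

In the coordinates at $z_j$, the points $z_j+t_0e_d\in\Omega$ and $z_j-t_0e_d\notin\overline\Omega$ are at distance at least $3h$ from $\Gamma$. Perturb them slightly so that they lie in no face and the segment between them avoids all faces of dimension $d-2$. Follow the segment from the inner point until it first meets $\partial\Omega_h^e$. The elements crossed form a chain $\mathcal C_j\subset\mathcal T_h^e$. It starts at an element $T_j\in\mathcal T_h^i$ and ends at a face on $\partial\Omega_h^e$. It lies in $B(z_j,t_0+2h)$, so these chains are disjoint.

Let $T\in\mathcal T_h^\Gamma$. Then $\overline T$ contains a point of $\overline\Omega$ within $h$ of $\Gamma$. By maximality, this point and $T_j$ lie in the closure of a patch $D(z_j,Ch)$ for some $j$. Since the patch is star-shaped, they are joined by a path in $\overline\Omega$ of length $O(h)$. The elements whose closures meet the path belong to $\mathcal T_h^e$ and are bounded in number. They are connected by chains, because the elements around any point of $S$ are. Thus $T$ is at bounded chain distance in $\mathcal T_h^e$ from $\bigcup_j\mathcal C_j$.

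Give each element outside $\bigcup_j\mathcal C_j$ that is at finite chain distance from this set a *parent*: a face neighbor in $\mathcal T_h^e$ whose distance is smaller by one. Let $\mathcal A_j$ consist of $\mathcal C_j$, the elements of $\mathcal T_h^\Gamma$ whose line of parents ends in $\mathcal C_j$, and the elements on those lines.

These sets are disjoint and cover $\mathcal T_h^\Gamma$. Each is connected by chains and satisfies $\overline\omega_j\subset B(z_j,C'h)$. This gives (A1) and (A2). Finally, (A3) holds with $B_j=B^*(z_j,C'h)$. ∎

## References

1. S. Badia, A. Boschman, A. F. Martín, E. Nilsson, R. Ruiz-Baier and S. Zahedi, Divergence-free unfitted finite element discretisations for the Darcy problem. arXiv:2603.26212.
2. S. Badia, F. Verdugo and A. F. Martín, The aggregated unfitted finite element method for elliptic problems. *Comput. Methods Appl. Mech. Engrg.* 336 (2018).
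3. E. Burman, Ghost penalty. *C. R. Math. Acad. Sci. Paris* 348 (2010).
4. E. Burman, P. Hansbo and M. G. Larson, Cut finite element method for divergence-free approximation of incompressible flow: a Lagrange multiplier approach. *SIAM J. Numer. Anal.* 62 (2024).
5. B. Cockburn and M. Solano, Solving Dirichlet boundary-value problems on curved domains by extensions from subdomains. *SIAM J. Sci. Comput.* 34 (2012).
6. M. Costabel and A. McIntosh, On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains. *Math. Z.* 265 (2010).
7. T. Dupont and R. Scott, Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34 (1980).
8. T. Frachon, P. Hansbo, E. Nilsson and S. Zahedi, A divergence preserving cut finite element method for Darcy flow. *SIAM J. Sci. Comput.* 46 (2024).
9. T. Frachon, E. Nilsson and S. Zahedi, Divergence-free cut finite element methods for Stokes flow. arXiv:2304.14230.
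10. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed. Springer (2011).
11. T. Gudi, A new error analysis for discontinuous finite element methods for linear elliptic problems. *Math. Comp.* 79 (2010).
12. J. Guzmán and M. Olshanskii, Inf-sup stability of geometrically unfitted Stokes finite elements. *Math. Comp.* 87 (2018).
13. J. Guzmán and M. Neilan, Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions. *SIAM J. Numer. Anal.* 56 (2018).
14. H. Ji and F. Wang, A pressure-robust nonconforming immersed finite element method for Stokes interface problems. arXiv:2608.07235.
15. V. John, A. Linke, C. Merdon, M. Neilan and L. G. Rebholz, On the divergence constraint in mixed finite element methods for incompressible flows. *SIAM Rev.* 59 (2017).
16. C. Kreuzer, R. Verfürth and P. Zanotti, Quasi-optimal and pressure robust discretizations of the Stokes equations by moment- and divergence-preserving operators. arXiv:2002.11454.
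17. A. Linke, On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime. *Comput. Methods Appl. Mech. Engrg.* 268 (2014).
18. A. Linke, C. Merdon and M. Neilan, Pressure-robustness in quasi-optimal a priori estimates for the Stokes problem. arXiv:1906.03009.
19. H. Liu, M. Neilan and M. Olshanskii, A CutFEM divergence–free discretization for the Stokes problem. *ESAIM: M2AN* 57 (2023) 143–165; arXiv:2110.11456.
20. A. Massing, M. G. Larson, A. Logg and M. E. Rognes, A stabilized Nitsche fictitious domain method for the Stokes problem. *J. Sci. Comput.* 61 (2014).
21. M. Neilan, M. Olshanskii and H. von Wahl, An unfitted divergence-free higher order finite element method for the Stokes problem. arXiv:2512.12050.
22. L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions. *Math. Comp.* 54 (1990).
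23. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press (1970).
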